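\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Non-reconstruction for Colorings on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color the complete $\Delta$-ary tree of depth $\ell$ properly and uniformly at
random with $k$ colors, and reveal only the leaves. How much is learned about
the root? Bhatnagar, Vera, Vigoda and Weitz proved that for $C>1$, large
$\Delta$ and $k>C\Delta/\ln\Delta$, the bias at the root is at most
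$\Delta^{-\Omega(\ell)}$, both in expectation and outside an event of
probability $\exp(-\Delta^{\Omega(\ell)})$.

We give a short, self-contained proof of both statements. Relative to
independently colored subtrees, the law of the leaves given the root color has a
product density bounded by $(k/(k-1))^\Delta$, which is polynomially smaller than
$k$. This gives two linear inequalities, valid at every level of the tree: one
for the mean square bias, and one for the bias of each individual leaf coloring.
The first yields the decay in expectation, and the second turns it into the tail
bound.
\end{abstract}

\noindent{\small\textbf{Key words.} Reconstruction, random colorings, change of
measure, concentration}

\smallskip
\noindent{\small\textbf{AMS subject classifications.} 60J05, 60K35}

\section{Introduction}

The reconstruction problem asks whether a signal broadcast down a tree through
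noisy edges can still be detected far from its source \cite{EKPS,MP}. For spin
systems, the answer decides whether the free Gibbs measure is extremal, and it is
tied to the speed of local Markov chains \cite{BKMP,MSW}. For colorings, the same
threshold is expected to govern the clustering of solutions on sparse random
graphs \cite{KMRSZ}.

Let $T_\ell$ be the rooted tree of depth $\ell$ in which every internal vertex
has $\Delta$ children, and let $L_\ell$ be its set of leaves. Write $\mu_\ell$
for the uniform distribution on proper colorings $\sigma$ of $T_\ell$ with colors
in $[k]=\{1,\dots,k\}$, and $\nu_\ell$ for the law of $\sigma(L_\ell)$. A leaf
coloring $X$ is \emph{allowed} if $\nu_\ell(X)>0$. For such $X$, put
\[
P_\ell(X,c)=\mu_\ell\big(\sigma(\mathrm{root})=c \,\big|\, \sigma(L_\ell)=X\big).
\]

\begin{definition}
\emph{Non-reconstruction} holds if, for every color $c$,
\[
\lim_{\ell\to\infty}\E_{X\sim\nu_\ell}\big|P_\ell(X,c)-1/k\big|=0.
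\]
\end{definition}

Jonasson \cite{Jonasson} showed that the influence of every leaf coloring
vanishes once $k\ge\Delta+2$. In the other direction, for fixed $C<1$, large
$\Delta$ and $k<C\Delta/\ln\Delta$, the leaves typically determine the root
\cite{MP,Semerjian}. Bhatnagar, Vera, Vigoda and Weitz \cite{BVVW} and Sly
\cite{Sly} proved that $\Delta/\ln\Delta$ is the threshold to first order.
Efthymiou \cite{Efthymiou} later treated general Galton--Watson trees.

We reprove the main result of \cite{BVVW}, with explicit exponents. Its first
part is the decay of the expected bias.

\begin{theorem}\label{th:decay}
Fix $C>1$ and set $\eps=\min\{C-1,1/3\}$. There is $\Delta_0=\Delta_0(\eps)$ such
that, whenever $\Delta>\Delta_0$ and $k>C\Delta/\ln\Delta$, every $c\in[k]$ and
$\ell\ge0$ satisfy
\[
\E_{X\sim\nu_\ell}\big|P_\ell(X,c)-1/k\big|\le\Delta^{-\eps\ell/4}.
\]
\end{theorem}

Its second part says that leaf colorings with a noticeable bias are doubly
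exponentially rare.

\begin{theorem}\label{th:concentration}
Let $\eps,\Delta,k$ be as in Theorem~\ref{th:decay}, and set $\alpha=\eps^2/36$.
For every $\ell\ge30/\eps$,
\[
\Prob_{X\sim\nu_\ell}\Big[\max_{c\in[k]}\big|P_\ell(X,c)-1/k\big|
>\Delta^{-\alpha\ell}\Big]\le e^{-\Delta^{\alpha\ell}}.
\]
\end{theorem}

In \cite{BVVW}, the tail bound is then combined with results of Martinelli,
Sinclair and Weitz \cite{MSW} to prove rapid mixing of a block dynamics. We do
not revisit that application.

\begin{remark}[Comparison with earlier proofs]
The proof in \cite{BVVW} defines a class of unbiasing leaf colorings
recursively, shows that it has overwhelming probability, and couples
disagreements down the tree and back up. The tail bound then needs a tail
estimate for the coupling and a bootstrapping argument from \cite{MSW}.

Sly \cite{Sly} reaches the larger range
$\Delta\le k(\ln k+\ln\ln k+1-\ln2-o(1))$, which our argument does not. He works
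in two phases. Exchangeability and Poissonization first make the mean square bias
small, and an expansion around the uniform distribution then makes it contract.
Sly and Zhang \cite{SZ} deduce a doubly exponential tail from non-reconstruction
for general spin systems strictly below the Kesten--Stigum bound, with constants
that depend on the model. Galanis and Zhang \cite{GZ} recently derived higher
moment bounds on Poisson trees, also starting from Sly's theorem.

The simplest route to non-reconstruction itself that we know in the literature is
that of Gu and Polyanskiy \cite{GP} (see also \cite{FK}). It uses a strong data
processing inequality and covers $\Delta<\ln k/(\ln k-\ln(k-1))$. At
$k=C\Delta/\ln\Delta$, however, it contracts the mutual information by a factor
of about $1/C$ per level. Theorem~\ref{th:decay} asks for a power of $\Delta$ per
level, and Theorem~\ref{th:concentration} needs a further argument.

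The proof below gives both theorems from one product formula. It has no coupling,
no class of good boundary conditions, no optimization over distributions, and no
preliminary phase to bring the bias near zero.

Several ingredients are borrowed. The product formula is the standard tree
recursion \cite{Jonasson}, normalized as a likelihood ratio. Our $x_\ell$ is a
multiple of the quantity followed in \cite{Sly}, and the identity used in
\eqref{eq:pointwise} is the second-order expansion of a reciprocal that appears
there. Janson and Mossel \cite{JM} used $\chi^2$-type quantities to obtain
contraction when the bias is already small. The use of color symmetry to make
subtrees independent comes from \cite{BVVW}. Lemma~\ref{lem:bias} resembles an
inequality of \cite{SZ}, which requires all but one of its inputs to be nearly
uniform. Our contribution is to observe that the bound on the density makes both
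inequalities hold with no smallness assumption.
\end{remark}

\section{Outline of the proof and of the paper}\label{sec:outline}

A child can raise the likelihood of a color at its parent by a factor of at most
$k/(k-1)$. All $\Delta$ children together can therefore raise it by at most about
$\Delta^{1/C}$, and for $C>1$ this is polynomially smaller than $k$. To record
this, we set
\[
K=\Delta^{1-3\eps/5},\qquad \lambda=\Delta^{-\eps/2}.
\]
For $\Delta>\Delta_0(\eps)$ and all $k>C\Delta/\ln\Delta$ we have $K\ge2$,
$\Delta^{\eps/10}\ge2$, and
\begin{equation}\label{eq:parameters}
\Big(\frac{k}{k-1}\Big)^{\Delta}\le K,\qquad
\frac{2K\Delta}{(k-1)^2}\le\lambda,\qquad
\frac{2K}{k-1}\le\lambda .
\end{equation}
The arithmetic is checked in Section~\ref{sec:remaining}.

Section~\ref{sec:leaves} writes the law of the leaves as a density against a
product measure. In Section~\ref{sec:convergence} we compute the second moment of
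this density and find that the mean square bias shrinks by a factor $\lambda$ at
each level. This proves Theorem~\ref{th:decay}. In
Section~\ref{sec:concentration} we show that the bias of a vertex is always at
most $\lambda$ times the total bias of its children. The bias at the root is thus
bounded by a small multiple of a sum of independent variables, and Markov's
inequality gives Theorem~\ref{th:concentration}.

\section{The density of a leaf coloring}\label{sec:leaves}

A sample from $\mu_\ell$ can be generated from the top down. The root receives a
uniform color, and each child independently receives a uniform color different
from that of its parent. Let $\nu^c_\ell$ be the law of the leaves when the root
has color $c$, so that $\nu_\ell=\frac1k\sum_c\nu_\ell^c$. For a function
$\phi$ on $[k]$, write $\av{\phi}=\frac1k\sum_c\phi(c)$. For allowed $X$, define
\[
f_X(c)=\frac{\nu_\ell^c(X)}{\nu_\ell(X)}=k\,P_\ell(X,c),
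\]
where the second equality is Bayes' rule. Then $f_X\ge0$, $\av{f_X}=1$, and
$\E_{X\sim\nu_\ell}f_X(c)=1$ for each $c$.

For $\ell\ge1$, write $X=(X_1,\dots,X_\Delta)$, where $X_i$ colors the leaves
below the $i$-th child of the root. Let $Q=\nu_{\ell-1}^{\otimes\Delta}$ be the
measure under which the $X_i$ are independent with law $\nu_{\ell-1}$. If $X$ is
allowed then so is every $X_i$, and hence $Q(X)>0$. Whenever $Q(X)>0$, define
\[
g_i(c)=1-\frac{f_{X_i}(c)-1}{k-1},\qquad
G(c)=\prod_{i=1}^{\Delta}g_i(c),\qquad m=\av{G}.
\]
Since $0\le f_{X_i}\le k$, we have $0\le g_i\le k/(k-1)$. By
\eqref{eq:parameters}, $G$ and all its partial products lie in $[0,K]$.

\begin{lemma}\label{lem:density}
If $Q(X)>0$ then $\nu_\ell(X)=m\,Q(X)$. If also $m>0$, then $G=mf_X$.
\end{lemma}

\begin{proof}
Given that the root has color $c$, the $X_i$ are independent, and the value $X_i$
has probability
\[
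\frac1{k-1}\sum_{d\ne c}\nu^d_{\ell-1}(X_i)
=\nu_{\ell-1}(X_i)\,\frac{k-f_{X_i}(c)}{k-1}
=\nu_{\ell-1}(X_i)\,g_i(c).
\]
Hence $\nu^c_\ell(X)=G(c)\,Q(X)$. Averaging over $c$ gives the first claim, and
dividing the two formulas gives the second.
\end{proof}

\section{Convergence}\label{sec:convergence}

We measure the mean square bias by
\[
x_\ell=\E_{X\sim\nu_\ell}\av{(f_X-1)^2}=\E_{X\sim\nu_\ell}(f_X(c)-1)^2 .
\]
The two expressions agree for every $c$, by the symmetry of the colors. Note that
$x_0=k-1$.

\begin{lemma}\label{lem:contraction}
For every $\ell\ge1$, we have $x_\ell\le K$ and $x_\ell\le\lambda x_{\ell-1}$.
\end{lemma}

Theorem~\ref{th:decay} follows at once. Indeed, by Cauchy--Schwarz,
\[
\E_{X\sim\nu_\ell}\big|P_\ell(X,c)-1/k\big|
\le\frac{\sqrt{x_\ell}}{k}
\le\frac{\sqrt{(k-1)\lambda^\ell}}{k}
\le\Delta^{-\eps\ell/4}.
\]

\subsection{Proof of Lemma~\ref{lem:contraction}}

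Let $W=m\av{(f_X-1)^2}$ if $m>0$, and $W=0$ if $m=0$. Lemma~\ref{lem:density}
gives $x_\ell=\E_QW$. For $m>0$ it also gives
\[
W\le m\av{f_X^2}=\av{Gf_X}\le K
\qquad\text{and}\qquad
mW=\av{(G-m)^2}.
\]
Both conclusions remain true when $m=0$, since $G$ then vanishes. In particular,
$x_\ell\le K$.

Multiplying the identity $1=(2-m)m+(m-1)^2$ by $W$, we obtain
\begin{equation}\label{eq:pointwise}
W\le 2\av{(G-m)^2}+K(m-1)^2\le K\av{(G-1)^2}.
\end{equation}
The last step uses $K\ge2$ and $\av{(G-1)^2}=\av{(G-m)^2}+(m-1)^2$.

Under $Q$, the factors $g_1(c),\dots,g_\Delta(c)$ are independent, with mean $1$
and variance $x_{\ell-1}/(k-1)^2$. Setting $t=\Delta x_{\ell-1}/(k-1)^2$, we get
\begin{equation}\label{eq:variance}
\E_Q(G(c)-1)^2=\Big(1+\frac{x_{\ell-1}}{(k-1)^2}\Big)^{\Delta}-1\le e^t-1 .
\end{equation}
Therefore $x_\ell\le K\min\{1,e^t-1\}$. Since $e^t\le1+2t$ on $[0,1]$, this
minimum is at most $2t$ for all $t\ge0$. Thus
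$x_\ell\le2Kt\le\lambda x_{\ell-1}$ by \eqref{eq:parameters}. \qed

\subsection{Concentration}\label{sec:concentration}

For allowed $X$, let
\[
b(X)=\tfrac12\av{|f_X-1|}
\]
be the total variation distance between $P_\ell(X,\cdot)$ and the uniform
distribution. Then $|P_\ell(X,c)-1/k|\le b(X)\le1$ for every $c$.

\begin{lemma}\label{lem:bias}
For $\ell\ge1$, every allowed coloring $X$ of $L_\ell$ satisfies
$b(X)\le\lambda\sum_{i=1}^\Delta b(X_i)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:density}, $f_X-1=(G-1)+(1-m)f_X$. As $\av{f_X}=1$ and
$|m-1|\le\av{|G-1|}$, it follows that $b(X)\le\av{|G-1|}$. Telescoping the product,
\[
|G-1|=\Big|\sum_{i=1}^\Delta(g_i-1)\prod_{j<i}g_j\Big|
\le\frac{K}{k-1}\sum_{i=1}^\Delta|f_{X_i}-1|.
\]
Averaging over the colors gives $b(X)\le\frac{2K}{k-1}\sum_ib(X_i)$, and
\eqref{eq:parameters} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:concentration}]
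Let $h=\lfloor\eps\ell/5\rfloor$. Since $\eps\ell\ge30$, we have
$h\ge\eps\ell/6\ge5$. For each of the $\Delta^h$ vertices $v$ at depth $h$, let
$X_v$ be the coloring of the leaves below $v$, and put $S=\sum_vb(X_v)$. Applying
Lemma~\ref{lem:bias} at $h$ successive levels gives
\[
b(X)\le\lambda^hS.
\]

The terms of $S$ are independent. To see this, condition on the colors at depth
$h$. The $X_v$ then become independent, with laws $\nu_{\ell-h}^{\sigma(v)}$.
Permuting the colors does not change $b$, so $b$ has the same law under every
$\nu^c_{\ell-h}$, and hence also under their mixture $\nu_{\ell-h}$. The
conditional joint law of the $b(X_v)$ is therefore one fixed product measure.

Next, $\eps(\ell-h)/2\ge(5h-h/3)/2\ge2h+1$. Using Cauchy--Schwarz,
Lemma~\ref{lem:contraction} and $K\le\Delta\lambda$, we find
\begin{equation}\label{eq:mean}
\big(2\,\E\,b(X_v)\big)^2\le x_{\ell-h}\le K\lambda^{\ell-h-1}
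\le\Delta^{1-\eps(\ell-h)/2}\le\Delta^{-2h}.
\end{equation}
Since $e^y\le1+2y$ on $[0,1]$, independence now gives
\[
\E\,e^S\le(1+\Delta^{-h})^{\Delta^h}\le e .
\]

Finally, let $s=\Delta^{\alpha\ell}$. Then $s\ge\Delta^{\eps/10}\ge2$ and
$\lambda^h\le\Delta^{-\eps^2\ell/12}=s^{-3}$. By Markov's inequality,
\[
\Prob[\,b(X)>1/s\,]\le\Prob[\,S>s^2\,]\le e^{1-s^2}\le e^{-s}. \qedhere
\]
\end{proof}

\section{Remaining details}\label{sec:remaining}

\begin{proof}[Proof of \eqref{eq:parameters}]
Choose $\Delta_0\ge3$ so that every $\Delta>\Delta_0$ satisfies
$\eps\Delta\ge4\ln\Delta$ and $2\ln^2\Delta\le\Delta^{\eps/10}$. Then
$\Delta^{\eps/10}\ge2$ and $K\ge\Delta^{4/5}\ge2$. From
$k>(1+\eps)\Delta/\ln\Delta$ we get $k-1\ge(1+3\eps/4)\Delta/\ln\Delta$. As
$3\eps\le1$,
\[
\Big(\frac k{k-1}\Big)^\Delta\le e^{\Delta/(k-1)}
\le\Delta^{1-3\eps/(4+3\eps)}\le K .
\]
Both $2K\Delta/(k-1)^2$ and $2K/(k-1)$ are at most
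$2K\ln^2\Delta/\Delta\le\Delta^{-3\eps/5+\eps/10}=\lambda$.
\end{proof}

\begin{remark}[Better exponents]
The theorems are now proved, but one more observation improves their exponents.
As in \cite{Sly}, it bounds the variance of the normalizing sum $m$ separately.

For $c\ne d$, symmetry and $\av{f_{X_i}-1}=0$ show that $f_{X_i}(c)$ and
$f_{X_i}(d)$ have covariance $-x_{\ell-1}/(k-1)\le0$ under $Q$. Hence
$0\le\E_Q[g_i(c)g_i(d)]\le1$, and so $\E_Q[G(c)G(d)]\le1$. With
\eqref{eq:variance}, this gives $\E_Q(m-1)^2\le(e^t-1)/k$. Since $K\le k$, the
first inequality in \eqref{eq:pointwise} yields $x_\ell\le3(e^t-1)$. For
$\ell\ge2$ we have $x_{\ell-1}\le K$, so $t\le1$ and
\[
x_\ell\le\frac{6\Delta}{(k-1)^2}\,x_{\ell-1}\le\Delta^{-9/10}x_{\ell-1},
\]
where we used $6\ln^2\Delta\le(2\ln^2\Delta)^3\le\Delta^{1/10}$. Thus
$x_\ell\le K\Delta^{-9(\ell-1)/10}$ for all $\ell\ge1$.

Now let $\ell\ge20$. The bound in Theorem~\ref{th:decay} improves to
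$\Delta^{-2\ell/5}$. Moreover, the estimate $x_{\ell-h}\le\Delta^{-2h}$ in
\eqref{eq:mean} holds with $h=\lfloor\ell/4\rfloor\ge\ell/5$, so the same proof
gives Theorem~\ref{th:concentration} with $\alpha=\eps/30$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BKMP}
N.~Berger, C.~Kenyon, E.~Mossel and Y.~Peres,
\emph{Glauber dynamics on trees and hyperbolic graphs},
Probab. Theory Related Fields, 131 (2005), pp.~311--340.

\bibitem{BVVW}
N.~Bhatnagar, J.~Vera, E.~Vigoda and D.~Weitz,
\emph{Reconstruction for colorings on trees},
SIAM J. Discrete Math., 25 (2011), pp.~809--826; arXiv:0711.3664.

\bibitem{Efthymiou}
C.~Efthymiou,
\emph{Reconstruction/non-reconstruction thresholds for colourings of general
Galton--Watson trees}, arXiv:1406.3617.

\bibitem{EKPS}
W.~Evans, C.~Kenyon, Y.~Peres and L.~J. Schulman,
\emph{Broadcasting on trees and the Ising model},
Ann. Appl. Probab., 10 (2000), pp.~410--433.

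\bibitem{FK}
M.~Formentin and C.~K\"ulske,
\emph{A symmetric entropy bound on the non-reconstruction regime of Markov chains
on Galton--Watson trees},
Electron. Commun. Probab., 14 (2009), pp.~587--596.

\bibitem{GZ}
A.~Galanis and X.~Zhang,
\emph{Sampling colourings of $G(n,d/n)$ down to non-reconstruction},
arXiv:2611.40185.

\bibitem{GP}
Y.~Gu and Y.~Polyanskiy,
\emph{Non-linear log-Sobolev inequalities for the Potts semigroup and
applications to reconstruction problems}, arXiv:2005.05444.

\bibitem{JM}
S.~Janson and E.~Mossel,
\emph{Robust reconstruction on trees is determined by the second eigenvalue},
Ann. Probab., 32 (2004), pp.~2630--2649.

\bibitem{Jonasson}
J.~Jonasson,
\emph{Uniqueness of uniform random colorings of regular trees},
Statist. Probab. Lett., 57 (2002), pp.~243--248.

\bibitem{KMRSZ}
F.~Krzakala, A.~Montanari, F.~Ricci-Tersenghi, G.~Semerjian and L.~Zdeborov\'a,
\emph{Gibbs states and the set of solutions of random constraint satisfaction
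problems}, Proc. Natl. Acad. Sci. USA, 104 (2007), pp.~10318--10323.

\bibitem{MSW}
F.~Martinelli, A.~Sinclair and D.~Weitz,
\emph{Glauber dynamics on trees: boundary conditions and mixing time},
Comm. Math. Phys., 250 (2004), pp.~301--334.

\bibitem{MP}
E.~Mossel and Y.~Peres,
\emph{Information flow on trees},
Ann. Appl. Probab., 13 (2003), pp.~817--844.

\bibitem{Semerjian}
G.~Semerjian,
\emph{On the freezing of variables in random constraint satisfaction problems},
J. Stat. Phys., 130 (2008), pp.~251--293.

\bibitem{Sly}
A.~Sly,
\emph{Reconstruction of random colourings},
Comm. Math. Phys., 288 (2009), pp.~943--961; arXiv:0802.3487.

\bibitem{SZ}
A.~Sly and Y.~Zhang,
\emph{The Glauber dynamics of colorings on trees is rapidly mixing throughout the
nonreconstruction regime},
Ann. Appl. Probab., 27 (2017), pp.~2646--2674; arXiv:1412.3156.

\end{thebibliography}

\end{document}
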